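\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Linear Inviscid Damping for Monotone Shear Flows in Stratified Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the decay estimates of Yang and Lin for stratified Couette flow to
smooth, uniformly monotone shear flows with general stable stratification.
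The results cover the Boussinesq model and the full Euler equations, for all
Richardson numbers, with no smallness assumption and no loss in rate or
regularity. The estimates hold if and only if the flow and its limits at
infinity have no unstable or neutral mode. They always hold when the infimum
of the Richardson number exceeds $1/4$, and they can fail when it equals
$1/4$. We also find the optimal decay rate at each height.
\end{abstract}

\section{Introduction}

Consider a shear flow $(U(y),0)$ in a stratified fluid with buoyancy
frequency $N(y)$, and let $B^2(y)=N^2(y)/U'(y)^2$ be its Richardson number.
Miles (\cite{miles}) and Howard (\cite{howard}) proved that no normal mode
grows when $B^2\ge\frac14$ everywhere. Their theorem does not say whether
solutions of the initial value problem decay, or even stay bounded. Algebraic
decay was found by Booker and Bretherton (\cite{BB}), Hartman
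(\cite{hartman}), and Brown and Stewartson (\cite{BS}), through special
solutions and asymptotic analysis. For Couette flow with exponential density
on $\mathbb{T}\times\R$, Yang and Lin (\cite{YL}) proved the optimal rates for
Sobolev data and every value of the constant $B^2$. Coti Zelati and Nualart
(\cite{CZN1,CZN2}) studied Couette flow by resolvent methods, also in a
channel, and long time nonlinear stability for $B^2>\frac14$ was proved in
\cite{BBCD}. Less is known for other flows. Bianchini, Coti Zelati and Dolce
(\cite{BCD}) treated small perturbations of Couette flow with $B^2>\frac14$,
with a loss in the rates. Enciso and Nualart (\cite{EN}) treated a class of
monotone Boussinesq flows in a channel.

In this paper we determine exactly which uniformly monotone flows satisfy the
estimates of \cite{YL}. On $\mathbb{T}\times\R$, with period $2\pi$ in $x$,
the linearized equations of both models take the form (see Section 2.1)
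\begin{equation}\label{sys}
\begin{aligned}
(\partial_t+U\partial_x)\omega+(U''-\beta U')\partial_x\Psi&=\partial_x\theta,\\
(\partial_t+U\partial_x)\theta&=N^2\partial_x\Psi,\\
-\partial_x^2\Psi-(\partial_y-\tfrac\beta2)(\partial_y+\tfrac\beta2)\Psi&=\omega .
\end{aligned}
\end{equation}
Put $\boldsymbol V=(V^x,V^y)=(-(\partial_y+\frac\beta2)\Psi,\partial_x\Psi)$.
In the Boussinesq model $\beta=0$, $\boldsymbol V$ is the velocity
perturbation $\boldsymbol v$, and $\theta$ is a constant multiple of the
density perturbation $\rho$. For the full Euler equations with steady density
$\rho_0(y)$, we have $\beta=-\rho_0'/\rho_0$,
$\boldsymbol V=\rho_0^{1/2}\boldsymbol v$ and $\theta=g\rho_0^{-1/2}\rho$.
These are the weighted unknowns of \cite{YL}. We assume throughout that
\begin{equation}\label{hyp}
U',\ N^2,\ \beta\in C_b^\infty(\R),\qquad \inf U'>0,\qquad N^2\ge0,
\end{equation}
where $C_b^\infty$ denotes the functions that are bounded together with each
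derivative. Set
\[
B_*^2=\inf_y B^2(y),\qquad \nu(y)=\sqrt{\tfrac14-B^2(y)},\qquad
\mu=\sup_y\re\nu(y)\in[0,\tfrac12].
\]

Let $k\ge1$ be an integer and
$L_k=k^2-(\partial_y-\frac\beta2)(\partial_y+\frac\beta2)$. A \emph{mode} is
a nonzero distributional solution $\Psi\in L^2(\R)$ of the Taylor--Goldstein
equation
\begin{equation}\label{TG}
(U-c)^2L_k\Psi+(U-c)(U''-\beta U')\Psi-N^2\Psi=0,\qquad \im c\ge0,
\end{equation}
such that the positive frequency part of $\Psi\circ U^{-1}$ lies in $H^2$.
The last condition is automatic if $\im c>0$. For real $c$ it expresses the
usual rule for crossing the critical layer, which allows the singularities
$(U-c-i0)^{1/2\pm\nu}$. A \emph{limit profile} is a $C^\infty_{loc}$ limit of
$(U(\cdot+y_j)-U(y_j),N^2(\cdot+y_j),\beta(\cdot+y_j))$ with $|y_j|\to\infty$.
Our spectral condition is
\begin{center}
(S)\quad neither the profile nor any limit profile has a mode, for any $k\ge1$.
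\end{center}
Profiles with constant $U',N^2,\beta$ have no modes (Section 3.4). So the
limit profiles can be ignored if $U''$, $(N^2)'$ and $\beta'$ tend to zero at
infinity.

We use the following norms, which involve only the projection $P_{\neq0}$ to
nonzero frequencies in $x$:
\[
\|f\|_{\cH^s}^2=\sum_{k\ne0}\int_\R\jb{\eta/k}^{2s}|\hat f(k,\eta)|^2\,d\eta,
\qquad E_s(t)=\|\boldsymbol V(t)\|_{\cH^s}+\|\theta(t)\|_{\cH^s}.
\]
Here $\jb{f}=\sqrt{1+f^2}$. Constants in $\lesssim$ and $\approx$ depend only
on the profile and on the indices of the norms. Since (\ref{sys}) is invariant
under $(t,x)\to(-t,-x)$, we take $t\ge0$.

\begin{thm}\label{thm-main}
Assume (\ref{hyp}). If (S) holds, the solutions of (\ref{sys}) have the
following properties.

(i) If $0\le B_*^2<\frac14$, then for $s\ge\frac12+\mu$,
\[
E_{1-s}(t)\lesssim\jb{t}^{\frac12+\mu-s}E_s(0).
\]

(ii) If $B_*^2>\frac14$, then for $s\ge\frac12$,
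\[
E_{1-s}(t)\lesssim\jb{t}^{\frac12-s}E_s(0).
\]

(iii) If $B_*^2=\frac14$, then for $s>\frac12$,
\[
E_{1-s}(t)\lesssim\jb{t}^{\frac12-s}\jb{\log\jb{t}}E_s(0).
\]

(iv) For every such profile, the estimate becomes false if the power of
$\jb{t}$ is lowered, or if $E_s(0)$ is replaced by $E_{s'}(0)$ with $s'<s$.

Conversely, (S) holds as soon as there is an $s\ge0$ such that all solutions
satisfy
\begin{equation}\label{weak}
\int_0^\infty\|V^y(t)\|_{\cH^{-s}}\,dt\lesssim E_s(0).
\end{equation}
In particular, (S) is equivalent to the estimates in (i)--(iii).
\end{thm}

Taking $s=1$ and $s=2$, and using $\|V^y\|_{L^2}\lesssim E_{-1}$, we get
\begin{align*}
\|P_{\ne0}V^x\|_{L^2}+\|P_{\neq0}\theta\|_{L^2}&\lesssim\jb{t}^{-\frac12+\mu}
\big(\|\Psi^0\|_{H^1_xH^2_y}+\|\theta^0\|_{L^2_xH^1_y}\big),\\
\|V^y\|_{L^2}&\lesssim\jb{t}^{-\frac32+\mu}
\big(\|\Psi^0\|_{H^1_xH^3_y}+\|\theta^0\|_{L^2_xH^2_y}\big),
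\end{align*}
with one factor $\jb{\log\jb{t}}$ when $B_*^2=\frac14$. For Couette flow these
are parts (i)--(iii) of Theorems 1.1 and 1.2 of \cite{YL}, with the same
norms.

The second theorem removes the spectral assumption under the strict
Miles--Howard condition, and shows that strictness is needed.

\begin{thm}\label{thm-MH}
Assume (\ref{hyp}).

(i) If $B_*^2>\frac14$, then (S) holds. Moreover, every solution with
$E_{1/2}(0)<\infty$ satisfies
\begin{equation}\label{two}
E_{1/2}(t)\approx E_{1/2}(0),\qquad
\liminf_{t\to\infty}t^{\frac12}E_0(t)\gtrsim E_{1/2}(0).
\end{equation}

(ii) Fix constants $R>0$, $N_0^2\ge0$ and $\beta_0$. Then (S) holds whenever
$(U',N^2,\beta)$ is close enough to $(R,N_0^2,\beta_0)$ in $C_b^\infty$.

(iii) There is a Boussinesq profile with $U=y$, $B^2\ge\frac14$ everywhere,
and $B^2=\frac14$ outside a compact set, for which (\ref{weak}) fails for
every $s$.
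\end{thm}

For comparison, \cite{BCD} assumes that $N^2>\frac14$ and $\beta$ are constant
and that $U'-1$ has small size $\varepsilon$ in $H^6$. The rates there are
$t^{-\frac12+C\varepsilon}$ and $t^{-\frac32+C\varepsilon}$, for data with
half a derivative more than above. For smooth profiles, our theorems remove
the smallness and both losses. The unweighted norms used in \cite{BCD} are
covered in Section 6.1.

At a fixed height, the rate is decided by the Richardson number at that
height. For $t\ge1$ let
\[
\Gamma(t,y)=t^{\re\nu(y)}\big(1+\min\{\log t,|\nu(y)|^{-1}\}\big),
\]
and let $\tilde E_s$ be the norm $E_s(0)$ of $|\partial_x|^{1/2}$ applied to
the initial data.

\begin{thm}\label{thm-point}
Assume (\ref{hyp}) and (S), and let $s>2$. For all $t\ge1$ and $y\in\R$,
\begin{align*}
\|P_{\ne0}(V^x,\theta)(t,\cdot,y)\|_{L^2_x}&\lesssim t^{-\frac12}\Gamma(t,y)\tilde E_s,\\
\|V^y(t,\cdot,y)\|_{L^2_x}&\lesssim t^{-\frac32}\Gamma(t,y)\tilde E_{s+1},\\
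\|\partial_x^{-1}P_{\ne0}(\omega,\partial_y\theta)(t,\cdot,y)\|_{L^2_x}
&\lesssim t^{\frac12}\Gamma(t,y)\tilde E_{s+1/2}.
\end{align*}
These rates are optimal. Given a bounded interval, there is a solution with
$H^\infty$ data such that, at every $y$ in the interval, each of the five
quantities divided by its rate has positive upper limit as $t\to\infty$.
\end{thm}

Upper bounds with these local exponents were first proved in \cite{EN}, for
the Boussinesq model in a channel, and their optimality was suggested there on
heuristic grounds. That paper assumes that the stratification and the data are
supported away from the walls, that $U'''$ and $(N^2)''$ satisfy a size
condition, and that $U''$ and $(B^2)'$ have prescribed signs. In Section 6.2
we treat the same geometry for both models, assuming the absence of modes in
place of the size and sign conditions. We need almost one derivative less on
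the data. On the other hand, \cite{BCD} and \cite{EN} allow profiles of finite
smoothness, and \cite{EN} has finer bounds near the unstratified region.

The proof uses no special functions. We reduce all wave numbers to one compact
family of $2\times2$ systems, in which the vertical frequency moves to
$-\infty$ at unit speed. A weight that decreases along this motion, together
with a symmetrizer, gives an energy inequality that remains valid at the
limiting exponent $\mu$. This is a form of the radial estimates of Melrose and
Vasy (\cite{melrose,vasy}), which Dyatlov and Zworski (\cite{DZ}) applied to a
model of internal waves. The lower order error is controlled by a limiting
absorption principle, proved by compactness as in \cite{WZZ}. Commutators with
a vector field, as used for homogeneous fluids in \cite{WZZhu}, then turn
uniform bounds into decay. Our unknowns are close to the symmetric variables
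of \cite{BCD}. Related methods appear in \cite{GNRS} for homogeneous fluids
and in \cite{LZZ} for slowly varying compressible shear flows.

Section 2 contains the reduction. In Section 3 we estimate the resolvent and
study condition (S). The Sobolev estimates are proved in Section 4, and the
pointwise estimates and optimality in Section 5. Section 6 gives the two
extensions.

\section{Preliminary}

\subsection{The two models}

Let $\boldsymbol v=(-\partial_y\psi,\partial_x\psi)$,
$\beta=-\rho_0'/\rho_0$ and $N^2=g\beta$. The linearized Euler equations are
(\cite[Section 2.1]{YL})
\begin{equation}\label{euler}
\begin{aligned}
(\partial_t+U\partial_x)(-\Delta+\beta\partial_y)\psi+(U''-\beta U')\partial_x\psi
&=\partial_x(g\rho/\rho_0),\\
(\partial_t+U\partial_x)(g\rho/\rho_0)&=N^2\partial_x\psi .
\end{aligned}
\end{equation}
Multiplication by $\rho_0^{1/2}$ gives (\ref{sys}) for
$\Psi=\rho_0^{1/2}\psi$. The Boussinesq model with reference density
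$\bar\rho$ is (\ref{sys}) with $\beta=0$, $N^2=-g\rho_0'/\bar\rho$,
$\Psi=\psi$ and $\theta=g\rho/\bar\rho$. Below, $N^2$ and $\beta$ are
independent functions.

\subsection{Sobolev spaces and operators}

We work with functions of $z\in\R$, with dual variable $\xi$. Let
$D=-i\partial_z$, $\Lambda=D+i$, $P_j=1_{[j,j+1)}(D)$ and $\ad Q=[D,Q]$. A
norm without subscript is the $L^2$ norm or the $L^2$ operator norm. We write
$Q\in\Op^r$ if
\[
\|P_jQP_l\|\le C_n\jb{j-l}^{-n}\jb{l}^r\qquad(j,l\in\mathbb Z,\ n\ge0).
\]
A \emph{weight} is a positive function with
$\varpi(\xi)\le C\jb{\xi-\xi'}^C\varpi(\xi')$.

\begin{lem}\label{lem-op}
(a) We have $\Op^r\Op^{r'}\subset\Op^{r+r'}$, and $\Op^r$ is closed under
transposition. If $Q\in\Op^r$ and $\varpi$ is a weight, then
$\|\varpi(D)Qf\|\lesssim\|\varpi(D)\jb{D}^rf\|$.

(b) If $\ad^nQ:H^r\to L^2$ is bounded for every $n\ge0$, then $Q\in\Op^r$. In
particular, multiplication by a $C_b^\infty$ function is in $\Op^0$.

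(c) If $Q\in\Op^r$ and
$|\lambda(\xi)-\lambda(\xi')|\le C\jb{\xi-\xi'}^C\varpi(\xi')$ for a weight
$\varpi$, then $[\lambda(D),Q]\varpi(D)^{-1}\in\Op^r$.

All bounds depend only on the constants in the hypotheses.
\end{lem}

\begin{proof}
Part (a) follows by summing blocks and by Schur's test. For (b) and (c), use
\begin{align*}
P_j[D,Q]P_l&=(j-l)P_jQP_l+(D-j)P_jQP_l-P_jQP_l(D-l),\\
P_j[\lambda(D),Q]P_l&=(\lambda(D)-\lambda(l))P_jQP_l-P_jQP_l(\lambda(D)-\lambda(l)).
\end{align*}
The first identity gives $\|P_j(\ad^nQ)P_l\|\ge(|j-l|-2)^n\|P_jQP_l\|$ for
$|j-l|\ge2$. The second gives (c) directly.
\end{proof}

By (c), $\ad$ preserves $\Op^r$, and a commutator with $\Lambda^{\pm1}$,
$\jb{D}^s$ or $1_{\pm D>0}\jb{D}^s$ is one order lower than the product. For
$\sigma\ge0$ define the space $X^{\sigma,r}$ by the norm
\[
\|u\|_{\sigma,r}=\|m_\sigma(D)u\|_{H^r},\qquad
m_\sigma(\xi)=(\xi+\jb{\xi})^\sigma .
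\]
We have $m_\sigma\approx\jb{\xi}^{\pm\sigma}$ for $\pm\xi\ge0$, and
\begin{equation}\label{m}
m_\sigma'=\sigma m_\sigma/\jb{\xi},\qquad
\|u\|_{\sigma,r}\lesssim\|u\|_{\sigma',r+|\sigma-\sigma'|}.
\end{equation}
Since $m_\sigma(\xi)m_\sigma(-\xi)=1$, the dual of $X^{\sigma,r}$ under the
bilinear pairing $\int f\cdot u\,dz$ is $X^{\sigma,-r}$. Part (c) with
$\varpi=m_\sigma/\jb{\xi}$ gives
$m_\sigma(D)Qm_\sigma(D)^{-1}-Q\in\Op^{r-1}$ for $Q\in\Op^r$.

\subsection{Reduction to a standard form}

Negative wave numbers are handled by complex conjugation, so fix $k\ge1$. Put
$z=kU(y)$, and regard
\[
a=U',\qquad \gamma=\frac{\beta}{2k},\qquad
q=\frac{U''-\beta U'}{k}=a\,\partial_za-2a\gamma,
\]
as well as $N^2,B^2,\nu,\Gamma$, as functions of $z$. In terms of the $k$-th
Fourier coefficients, let $\phi=k\Psi_k$, $w=\omega_k/k$ and
$\theta=\theta_k$. With $T=\partial_t+iz$, the system becomes
\begin{equation}\label{red}
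Tw=i\theta-iq\phi,\qquad T\theta=iN^2\phi,\qquad w=\cL\phi,
\end{equation}
where $\cL=1-(a\partial_z-\gamma)(a\partial_z+\gamma)$. The coefficients are
bounded in $C_b^\infty$ uniformly in $k$, and all estimates below are uniform
in $k$.

The operator $\cL$ is uniformly elliptic, and $\cL\ge1$ on $L^2(dz/a)$. So it
is an isomorphism $H^{s+2}\to H^s$ for every $s$. Iterating
$\ad\cL^{-1}=-\cL^{-1}(\ad\cL)\cL^{-1}$, we get $\cL^{-1}\in\Op^{-2}$ from
Lemma \ref{lem-op}(b). Since $\cL a^{-2}\Lambda^{-2}=1+\Op^{-1}$,
\begin{equation}\label{Linv}
\cL^{-1}=a^{-2}\Lambda^{-2}+\Op^{-3}.
\end{equation}

Let $f_1=\Lambda^{-1}w$ and $f_2=\frac12f_1+i\theta$. Using
$[T,\lambda(D)]=-\lambda'(D)$ and (\ref{Linv}), we find
\[
Tf_1=\Lambda^{-1}(f_1+i\theta)+\Op^{-2}f_1,\qquad
T(i\theta)=-B^2\Lambda^{-1}f_1+\Op^{-2}f_1.
\]
Thus $Tf=(\frac12+M)\Lambda^{-1}f+\Op^{-2}f$, with $M$ as below. Passing to
$u=\jb{D}^{1/2}f$ cancels the $\frac12$ and gives the \emph{standard form}
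\begin{equation}\label{std}
Tu=Au,\qquad A=M(z)\Lambda^{-1}+\Op^{-2},\qquad
M=\begin{pmatrix}0&1\\ \nu^2&0\end{pmatrix}.
\end{equation}
We write $A_k$ when the wave number matters. As $A$ is bounded, (\ref{std})
defines a strongly continuous group $S(t)$ on each $X^{\sigma,r}$. The
physical quantities are
\begin{equation}\label{phys}
\begin{aligned}
V^x_k&=-(a\partial_z+\gamma)\phi=\big(-ia^{-1}\jb{D}^{-\frac12}+\Op^{-\frac32}\big)u_1,\\
V^y_k&=i\phi=\big(ia^{-2}\Lambda^{-1}\jb{D}^{-\frac12}+\Op^{-\frac52}\big)u_1,\\
\theta&=-i\jb{D}^{-\frac12}(u_2-\tfrac12u_1),\qquad
w=\Lambda\jb{D}^{-\frac12}u_1 .
\end{aligned}
\end{equation}
The change of variable $ky\mapsto z$ and its inverse are uniformly bounded on
each $H^s$. Also
$\|\boldsymbol V_k\|_{H^s}\approx\|\phi\|_{H^{s+1}}\approx\|w\|_{H^{s-1}}$.
Writing $u^k$ for the unknown at wave number $k$, we obtain
\begin{equation}\label{norms}
E_s^2\approx\sum_{k\ne0}|k|^{-1}\|u^k\|_{H^{s-1/2}}^2,\qquad
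\tilde E_s^2\approx\sum_{k\ne0}\|u^k(0)\|_{H^{s-1/2}}^2 .
\end{equation}

Call a family of operators \emph{admissible} if it has three properties:
\begin{itemize}
\item its members have the form (\ref{std}), with $\nu^2\le\frac14-B_*^2$ real
and bounded in $C_b^\infty$, and with remainders bounded in $\Op^{-2}$;
\item it is invariant under translations in $z$;
\item each sequence in it has a subsequence that converges to a member,
strongly on every $H^s$.
\end{itemize}
Take all translates of the coefficients $(a,N^2,\gamma)$, for all $k\ge1$, and
form their closure in $C^\infty_{loc}$. This set is compact, and the
corresponding operators form an admissible family $\cF$. Indeed, bounded
$C^\infty_{loc}$ convergence gives strong convergence of multiplication
operators, and then of
$\cL_j^{-1}=\cL^{-1}+\cL_j^{-1}(\cL-\cL_j)\cL^{-1}$. The family $\cF$ consists
of the translates of the $A_k$, the operators $A_k$ of the limit profiles, and
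limits as $k\to\infty$. The last have constant coefficients.

The standard form is preserved by transposition. Let
$\Sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since
$\Sigma^{-1}M^{\mathsf T}\Sigma=-M$ and
$(\Lambda^{-1})^{\mathsf T}=-\Lambda^{-1}+\Op^{-2}$, the operator
$A^\sharp=\Sigma^{-1}A^{\mathsf T}\Sigma$ has the form (\ref{std}) with the
same $M$. Its group is $S^\sharp(t)=\Sigma^{-1}S(t)^{\mathsf T}\Sigma$.

\section{Resolvent estimates and the spectral condition}

\subsection{The basic inequality}

If $Tu=Au+f$, then by (\ref{m}) the function $h=m_\sigma(D)u$ solves
\[
Th=\mathcal A_\sigma h+m_\sigma(D)f,\qquad
\mathcal A_\sigma=m_\sigma(D)Am_\sigma(D)^{-1}-\sigma\jb{D}^{-1}.
\]
For $p\ge\mu$ define
\[
G_p(z)=\begin{pmatrix}2p^2-\nu^2&0\\0&1\end{pmatrix},\qquad
\kappa_p=\min\{1,\,2p^2+B_*^2-\tfrac14\}.
\]
Then $G_p\ge\kappa_p$, and $\kappa_p>0$ unless $p=0$ and $B_*^2=\frac14$.

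\begin{lem}\label{lem-basic}
If $\mu\le p\le\sigma$, then
\[
\re(G_p\mathcal A_\sigma h,h)\le-(\sigma-p)\kappa_p\|h\|_{H^{-1/2}}^2
+C_0\|h\|_{H^{-1}}^2,
\]
where $C_0$ is uniform for $\sigma$ in a bounded set.
\end{lem}

\begin{proof}
Let $\Pi_\pm=1_{\pm D>0}\jb{D}^{-1/2}$. Then $\jb{D}^{-1}=\Pi_+^2+\Pi_-^2$ and
$\Lambda^{-1}=\Pi_+^2-\Pi_-^2+\Op^{-2}$. By Lemma \ref{lem-op},
\[
G_p\mathcal A_\sigma=\sum_\pm\Pi_\pm G_p(\pm M-\sigma)\Pi_\pm+\Op^{-2}.
\]
Since $\nu^2\le p^2$, every $\zeta\in\mathbb C^2$ satisfies
\[
|\re(G_pM\zeta,\zeta)|=2p^2|\re\zeta_1\bar\zeta_2|
\le p(p^2|\zeta_1|^2+|\zeta_2|^2)\le p\,(G_p\zeta,\zeta).
\]
Apply this with $\zeta=\Pi_\pm h(z)$ and integrate in $z$.
\end{proof}

\subsection{The limiting absorption principle}

Let $T_c=i(z-c)-A$ and $\cD=\{u:u,zu\in H^\infty\}$. Suppose $\sigma>\mu$,
$\im c\ge0$ and $u\in\cD$. Pair the identity
$i(z-c)h-\mathcal A_\sigma h=m_\sigma(D)T_cu$ with $G_ph$, where
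$\mu<p<\sigma$, and take real parts. The error in Lemma \ref{lem-basic} can be
absorbed at large $|\xi|$. Hence, for every $s$,
\begin{equation}\label{radial}
(\im c)\|u\|_{\sigma,0}^2+\|u\|_{\sigma,-1/2}^2
\lesssim\|T_cu\|_{\sigma,1/2}^2+\|u\|_{H^{-s}}^2 .
\end{equation}

For $\im c>0$, the operator $(z-c)^{-1}A$ is compact on each $H^s$ and gains
one derivative. Suppose that $T_c$ is injective on $\cD$ for all such $c$. By
the Fredholm alternative, $R(c)=T_c^{-1}$ then exists on every $H^s$, is
holomorphic in $c$, and maps $H^\infty$ onto $\cD$. The transpose of $T_c$ is
then injective too, so $A^\sharp$ has the resolvent
$R^\sharp(c)=\Sigma^{-1}R(c)^{\mathsf T}\Sigma$.

\begin{lem}\label{lem-LAP}
Let $\sigma>\mu$. Let $A$ range over an admissible family, and $c$ over the
half plane $\im c\ge0$. The following are equivalent.

(a) No $T_c$ has a nonzero null vector in $X^{\sigma,-1/2}$.

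(b) $\|u\|_{\sigma,-1/2}\lesssim\|T_cu\|_{\sigma,1/2}$ on $\cD$, uniformly in
$A$ and $c$.

(c) For some $s$, $\|u\|_{H^{-s}}\lesssim\|T_cu\|_{H^s}$ on $\cD$, uniformly
in $A$ and $c$.

In particular, (a) and (b) do not depend on the choice of $\sigma>\mu$.
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). Otherwise there are $A_j,c_j,u_j$ with
$\|u_j\|_{\sigma,-1/2}=1$ and $i(z-c_j)u_j-A_ju_j\to0$ in $X^{\sigma,1/2}$.
After a translation, $\re c_j=0$. Fix $s>\sigma+\frac12$. By (\ref{radial}),
$c_j$ is bounded and $\|u_j\|_{H^{-s}}$ stays away from zero. By the equation,
$zu_j$ is bounded in $X^{\sigma,-1/2}$, so $\hat u_j$ is bounded in
$H^1_{loc}$. Along a subsequence, $\hat u_j$ converges locally uniformly, and
therefore $u_j\to u\ne0$ in $H^{-s}$, with $u\in X^{\sigma,-1/2}$. We may also
assume that $c_j\to c$ and that $A_j\to A$ strongly. Then $T_cu=0$, contrary
to (a).

(b)$\Rightarrow$(a). Let $T_cu=0$ with $u\in X^{\sigma,-1/2}$. Take
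$\chi\in C_c^\infty$ equal to $1$ near $0$, and let $u_K=\chi(D/K)u$. The
equation shows that $u_K\in\cD$, and
\[
T_cu_K=-K^{-1}\chi'(D/K)u+\chi(D/K)Au-Au_K .
\]
Since $A:X^{\sigma,-1/2}\to X^{\sigma,1/2}$ is bounded, the right side tends
to zero in $X^{\sigma,1/2}$ as $K\to\infty$, by dominated convergence. So
$u=0$ by (b).

(b)$\Rightarrow$(c) is clear. For (c)$\Rightarrow$(b), we may assume
$s\ge\sigma+\frac12$ and, by continuity, $\im c>0$. By (c) and duality, $R(c)$
and $R^\sharp(c)$ are uniformly bounded from $H^s$ to $H^{-s}$. By
(\ref{radial}) for $A^\sharp$, $R^\sharp(c):H^s\to X^{\sigma,-1/2}$ is
uniformly bounded. By duality, so is $R(c):X^{\sigma,1/2}\to H^{-s}$. Now
(\ref{radial}) for $A$ gives (b).
\end{proof}

\subsection{The condition (S)}

\begin{lem}\label{lem-S}
Condition (S) holds if and only if $\cF$ has the properties in Lemma
\ref{lem-LAP}.
\end{lem}

\begin{proof}
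We use (a) with $\sigma=1$. First let $A$ have constant coefficients, so that
it is a Fourier multiplier with $|A(\xi)|\lesssim\jb{\xi}^{-1}$. If $T_cu=0$,
then $f=e^{ic\xi}\hat u$ solves $f'=-Af$. For $u\ne0$, Gronwall's inequality
gives $|\hat u(\xi)|\ge|f(\xi)|\gtrsim\jb{\xi}^{-C}$ on $\xi>0$. So the
admissible family $\{A\}$ satisfies (a) for large $\sigma$, and hence for
$\sigma=1$.

It remains to identify the null vectors of the other operators with modes. The
function $u$ is a null vector in $X^{1,-1/2}$ exactly when $\phi\in X^{1,1}$,
$\theta\in X^{1,0}$, and
\begin{equation}\label{null}
(z-c)w+q\phi=\theta,\qquad (z-c)\theta=N^2\phi,\qquad w=\cL\phi .
\end{equation}
Eliminating $\theta$ gives (\ref{TG}) with wave speed $c/k$. The condition
$\phi\in X^{1,1}$ says that $\phi\in L^2$ and that its positive frequency part
is in $H^2$. So a nonzero null vector gives a mode.

Conversely, given a mode, define $w\in X^{1,-1}$ and $\theta$ by the last and
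first equations of (\ref{null}). We must check that $\theta\in X^{1,0}$. If
$\im c>0$, this follows from the second equation. If $c$ is real, translate so
that $c=0$. Then $\hat\theta=i\hat w'+\widehat{q\phi}$ and
$i\hat\theta'=\widehat{N^2\phi}$. Partition $\R$ into intervals $I$ with
$|I|\approx\jb{\xi}$ on $I$. The first identity bounds the average of
$\hat\theta$ against a bump function on $I$. The second identity and
Poincar\'e's inequality then give
\[
\|\hat\theta\|_{L^2(I)}\lesssim|I|^{-1}\|\hat w\|_{L^2(I)}
+\|\widehat{q\phi}\|_{L^2(I)}+|I|\,\|\widehat{N^2\phi}\|_{L^2(I)} .
\]
Multiply by the size of $m_1$ on $I$, square and sum.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm-main}]
Write $\phi[u]$ for the function $\phi$ associated with $u$. By (\ref{weak}),
\[
\int_0^\infty\|\phi[S(t)f]\|_{H^{-s}}\,dt\lesssim\|f\|_{H^s},
\]
uniformly for the $A_k$ and their translates. Let $u\in\cD$, $\im c\ge0$ and
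$f=T_cu$. From $\partial_t(e^{ict}S(t)u)=-e^{ict}S(t)f$ we get
$\phi[u]=\int_0^\infty e^{ict}\phi[S(t)f]\,dt$. Hence
$\|\phi\|_{H^{-s}}+\|w\|_{H^{-s-2}}\lesssim\|f\|_{H^s}$.

The first two equations of (\ref{null}) now hold with errors bounded in
$H^{-1}$ by $\|f\|_{H^s}$. Combining them,
\[
\theta=\frac{(z-c)w+q\phi+(z-\bar c)N^2\phi}{1+|z-c|^2}
\]
up to an error of the same size. The coefficients here are bounded in
$C_b^\infty$ uniformly in $c$. Therefore
$\|u\|_{H^{-s-3}}\lesssim\|T_cu\|_{H^s}$. This inequality passes to strong
limits, so $\cF$ satisfies Lemma \ref{lem-LAP}(c), and (S) holds. Finally,
each of (i)--(iii) with $s=3$ implies (\ref{weak}).
\end{proof}

\subsection{Profiles with and without modes}

We now prove Theorem \ref{thm-MH}, except for (\ref{two}).

\subsubsection{The case $B_*^2>\frac14$}

Limit profiles obey the same lower bound, so it suffices to show that such a
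profile has no mode. We adapt the classical arguments of \cite{howard} and
\cite{miles}. Note that a mode is in $H^2$ away from the critical layer.

Let $\im c>0$, $\varrho=\exp(-\int_0^y\beta)$ and
$F=\varrho^{-1/2}(U-c)^{-1/2}\Psi$. Equation (\ref{TG}) becomes
\[
(\varrho(U-c)F')'-\tfrac12(\varrho U')'F-k^2\varrho(U-c)F
+\varrho\frac{N^2-U'^2/4}{U-c}F=0 .
\]
Multiply by $\bar F$, integrate, and take the imaginary part. This gives
\[
\int\varrho\Big(|F'|^2+k^2|F|^2+\frac{N^2-U'^2/4}{|U-c|^2}|F|^2\Big)dy=0,
\]
so $F=0$.

Let $c$ be real. We use the variable $z$, translated so that $c=0$, and put
$\alpha=(B^2-\frac14)^{1/2}|_{z=0}>0$. On each half line,
$f=|z|^{-1/2}\phi$ satisfies, as a function of $\tau=\log|z|$,
\[
f''+\alpha^2f=O(e^\tau)(|f|+|f'|),\qquad\tau\to-\infty .
\]
By variation of constants,
\[
\phi=a_\pm|z|^{\frac12+i\alpha}+b_\pm|z|^{\frac12-i\alpha}+O(|z|^{\frac32}),
\qquad z\to0\pm,
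\]
and the remainder has derivative $O(|z|^{1/2})$. Moreover, $\phi$ vanishes on
a half line if both coefficients for that half line vanish. The Wronskian
$a\im(\bar\phi\phi')$ is constant on each half line and tends to zero at
infinity. Hence $|a_+|=|b_+|$ and $|a_-|=|b_-|$.

The leading part of $\phi$ is a linear combination of the four functions
$(z-i0)^{\frac12\pm i\alpha}$ and $(z+i0)^{\frac12\pm i\alpha}$, and the
remainder is in $H^1_{loc}$. On $\xi>0$, the Fourier transforms of the first
two vanish, while those of the last two are nonzero multiples of
$\xi^{-\frac32\mp i\alpha}$. A smooth cutoff around $z=0$ changes these
transforms by terms that decrease rapidly as $\xi\to\infty$, and it preserves
$X^{1,1}$. No nontrivial combination of $\xi^{-\frac12\mp i\alpha}$ is square
integrable at $+\infty$. So the last two functions do not occur. It follows
that $|a_-|=e^{\pi\alpha}|a_+|$ and $|b_-|=e^{-\pi\alpha}|b_+|$. All four
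coefficients must vanish, and $\phi=0$.

\subsubsection{Flows near Couette}

For constant $(U',N^2,\beta)$, every member of $\cF$ has constant
coefficients. By the proof of Lemma \ref{lem-S}, there is no mode, and Lemma
\ref{lem-LAP}(b) holds with $\sigma=1$. The operator $A_k$ depends on the
profile only through $q\cL^{-1}$ and $N^2\cL^{-1}$. So a small $C_b^\infty$
perturbation of the constants changes $A_k$ by a small operator from
$X^{1,-1/2}$ to $X^{1,1/2}$, uniformly in $k$. The estimate (b) persists, and
it passes to translates and strong limits. This proves (ii).

\subsubsection{An example with $B_*^2=\frac14$}

The example is modeled on Drazin's marginal mode for the $\tanh$ profile
(\cite{drazin}). Let $W\in C_c^\infty(\R\setminus\{0\})$ be even, nonnegative
and nonzero. After multiplying $W$ by a positive constant, the operator
$-\Delta-W(|x|)$ on $\R^2$ has lowest eigenvalue $-1$. Its ground state is
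$F(|x|)$, where $F$ is an even Schwartz function with $yF''+F'+y(W-1)F=0$. Let
\[
U=y,\qquad\beta=0,\qquad N^2=\tfrac14+y^2W(y),\qquad
\Psi=(y-i0)^{\frac12}F(y).
\]
Then $y^2(\Psi-\Psi'')=N^2\Psi$ in the sense of distributions, and $\hat\Psi$
decreases rapidly at $+\infty$. So $\Psi$ is a mode with $k=1$ and $c=0$. By
the converse in Theorem \ref{thm-main}, this proves (iii).

\section{Decay estimates in Sobolev norms}

From now on we assume (S). By Lemmas \ref{lem-LAP} and \ref{lem-S}, for each
$\sigma>\mu$,
\begin{equation}\label{res}
\sup_{\im c>0}\|R(c)f\|_{\sigma,-1/2}\lesssim\|f\|_{\sigma,1/2}.
\end{equation}
By duality the same holds for $R^\sharp$. The estimates for $S(t)$ in this
section and the next use only (\ref{std}) and (\ref{res}), so they also hold
for $S^\sharp(t)$.

\subsection{Uniform bounds}

All time norms below are taken over $(0,\infty)$.

\begin{lem}\label{lem-bound}
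(a) If $\sigma>\mu$ and $Tu=Au+f$, then
\[
\|u\|_{L^\infty X^{\sigma,0}}+\|u\|_{L^2X^{\sigma,-1/2}}
\lesssim\|u(0)\|_{\sigma,0}+\|f\|_{L^2X^{\sigma,1/2}} .
\]

(b) If $B_*^2\ne\frac14$, then $\|S(t)u^0\|_{\mu,0}\lesssim\|u^0\|_{\mu,0}$.

(c) If $B_*^2=\frac14$ and $0<p\le\sigma\le\frac12$, then
$\|S(t)u^0\|_{p,0}\le C_\sigma p^{-1}\|u^0\|_{H^\sigma}$.
\end{lem}

\begin{proof}
Let $\mu\le p\le\sigma$ with $\kappa_p>0$, and let $h=m_\sigma(D)u$. Since
$G_p$ commutes with $e^{izt}$, Lemma \ref{lem-basic} gives
\begin{equation}\label{energy}
\frac12\frac d{dt}(G_ph,h)+(\sigma-p)\kappa_p\|u\|_{\sigma,-1/2}^2
\le C_0\|u\|_{\sigma,-1}^2+C\|f\|_{\sigma,1/2}\|u\|_{\sigma,-1/2}.
\end{equation}
We have to control the first term on the right.

Suppose first that $u(0)=0$. For large $\im c$, the transform
$\int_0^\infty e^{ict}u\,dt$ equals $R(c)\int_0^\infty e^{ict}f\,dt$. By
(\ref{res}), the latter belongs to the Hardy space of the upper half plane.
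The Paley--Wiener theorem gives
\begin{equation}\label{PW}
\|u\|_{L^2X^{\sigma',-1/2}}\lesssim\|f\|_{L^2X^{\sigma',1/2}}
\qquad\text{for every }\sigma'>\mu .
\end{equation}

Suppose next that $f=0$. Let $h_1$ solve the damped problem
\[
Th_1=\mathcal A_\sigma h_1-F,\qquad F=(C_0+1)G_p^{-1}\jb{D}^{-2}h_1,\qquad
h_1(0)=h(0).
\]
Lemma \ref{lem-basic} gives
$\frac12\frac d{dt}(G_ph_1,h_1)\le-\|h_1\|_{H^{-1}}^2$. Therefore
\[
\|F\|_{L^2H^1}\lesssim\|h_1\|_{L^2H^{-1}}\lesssim\|u(0)\|_{\sigma,0}.
\]
The function $\tilde u=m_\sigma(D)^{-1}(h-h_1)$ solves the original equation
with zero data and force $\tilde f=m_\sigma(D)^{-1}F$. By (\ref{m}) and
(\ref{PW}) with $\sigma'=\sigma+\frac12$,
\[
\|\tilde u\|_{L^2X^{\sigma,-1}}\lesssim\|\tilde u\|_{L^2X^{\sigma',-1/2}}
\lesssim\|\tilde f\|_{L^2X^{\sigma',1/2}}\lesssim\|F\|_{L^2H^1}.
\]
Thus, when $f=0$,
\begin{equation}\label{low}
\|u\|_{L^2X^{\sigma,-1}}\lesssim\|u(0)\|_{\sigma,0}.
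\end{equation}

For (a), choose $\mu<p<\sigma$, integrate (\ref{energy}), and use (\ref{PW}),
(\ref{low}) and linearity. For (b), use (\ref{energy}) and (\ref{low}) with
$p=\sigma=\mu$. For (c), use (\ref{energy}) with both indices equal to $p$.
Since $\kappa_p=2p^2$,
\[
p^2\|u(t)\|_{p,0}^2\lesssim\|u^0\|_{p,0}^2+\|u\|_{L^2X^{p,-1}}^2
\]
uniformly in $p$. By (\ref{m}), $\|u\|_{p,-1}\lesssim\|u\|_{\sigma,-1/2}$. So
(a) bounds the right side by $C_\sigma\|u^0\|_{H^\sigma}^2$.
\end{proof}

\subsection{From uniform bounds to decay}

The next lemma shows that frequencies move as under pure transport, up to
rapidly decreasing tails.

\begin{lem}\label{lem-loc}
Let $\sigma>\mu$, and let $\hat u^0$ be supported in a set $Z$. For each $n$,
uniformly in $Z$ and $t\ge0$,
\[
\big\|(1+\dist(D+t,Z))^nS(t)u^0\big\|_{\sigma,0}\lesssim\|u^0\|_{\sigma,0}.
\]
\end{lem}

\begin{proof}
For any $f\in X^{\sigma,0}$, let $u^{(n)}=(D+t-l)^nS(t)P_lf$. Since $D+t$
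commutes with $T$,
\[
Tu^{(n)}=Au^{(n)}+\sum_{j<n}\binom nj(\ad^{n-j}A)u^{(j)} .
\]
Each $\ad^{n-j}A$ is in $\Op^{-1}$, so it maps $X^{\sigma,-1/2}$ to
$X^{\sigma,1/2}$. By induction and Lemma \ref{lem-bound}(a),
\[
\|u^{(n)}\|_{L^\infty X^{\sigma,0}}+\|u^{(n)}\|_{L^2X^{\sigma,-1/2}}
\lesssim\|P_lf\|_{\sigma,0}.
\]
As $De^{izt}=e^{izt}(D+t)$, this says that
$e^{izt}m_\sigma(D)S(t)m_\sigma(D)^{-1}$ is in $\Op^0$, uniformly in $t$.
Apply Lemma \ref{lem-op}(a) with $\varpi=(1+\dist(\cdot,Z))^n$.
\end{proof}

\begin{lem}\label{lem-decay}
Let $0\le p\le r$ and $C_1\ge1$. Suppose that $S(t)$ and $S^\sharp(t)$ have
norm at most $C_1$ from $H^r$ to $H^{-p}$. Then for $t\ge2$,
\[
\|S(t)u^0\|_{H^{-r}}\le C_rC_1t^{p-r}\|u^0\|_{H^r}.
\]
\end{lem}

\begin{proof}
Write $u^0=u^{lo}+u^{hi}$, where $u^{lo}=1_{|D|\le t/4}u^0$. By duality,
$S(t)$ has norm at most $C_1$ from $H^p$ to $H^{-r}$. Hence
\begin{align*}
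\|S(t)u^{hi}\|_{H^{-r}}&\le C_1\|u^{hi}\|_{H^p}\lesssim C_1t^{p-r}\|u^0\|_{H^r},\\
\|1_{|D|\ge t/2}S(t)u^{lo}\|_{H^{-r}}&\lesssim t^{p-r}\|S(t)u^{lo}\|_{H^{-p}}
\le C_1t^{p-r}\|u^0\|_{H^r}.
\end{align*}
If $|\xi|<t/2$, then $\xi+t$ is at distance at least $t/4$ from $[-t/4,t/4]$.
So Lemma \ref{lem-loc} with $\sigma=1$ gives
$\|1_{|D|<t/2}S(t)u^{lo}\|\lesssim t^{2-n}\|u^0\|$ for every $n$.
\end{proof}

We now put $r=s-\frac12$. By (\ref{norms}), parts (i)--(iii) of Theorem
\ref{thm-main} are bounds for $S(t):H^r\to H^{-r}$ that are uniform in $k$.
They are clear for $t\le2$.

\subsection{The case $B_*^2\ne\frac14$}

Since $r\ge\mu$, we have $H^r\subset X^{\mu,0}\subset H^{-\mu}$. Lemma
\ref{lem-bound}(b) and Lemma \ref{lem-decay} with $p=\mu$ prove (i) and (ii).

Let $B_*^2>\frac14$. Then (ii) with $s=\frac12$, together with time reversal,
gives the first part of (\ref{two}). In particular
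$\|S(t)u^0\|\approx\|u^0\|$. By Lemma \ref{lem-loc},
$\|1_{|D|>2t}S(t)u^0\|\to0$ if $\hat u^0$ has compact support, and by density
this holds for all $u^0\in L^2$. Hence
$\liminf t^{1/2}\|S(t)u^0\|_{H^{-1/2}}\gtrsim\|u^0\|$. Summing over $k$ with
Fatou's lemma completes the proof of Theorem \ref{thm-MH}.

\subsection{The case $B_*^2=\frac14$}

Let $\sigma=\min\{r,\frac12\}>0$. By Lemma \ref{lem-bound}(c), Lemma
\ref{lem-decay} applies to every $p\in(0,\sigma]$ with $C_1\lesssim p^{-1}$.
Choose $p=\min\{\sigma,1/\log t\}$. Then $p^{-1}t^{p-r}\lesssim t^{-r}\log t$,
which proves (iii).

\section{Pointwise decay and optimality}

\subsection{Approximation by an ordinary differential equation}

Since $M^2=\nu^2$, we have
\[
\tau^{-M}=\cosh(\nu\log\tau)-\frac{\sinh(\nu\log\tau)}{\nu}M,\qquad
|\tau^{-M}|\lesssim\Gamma(\tau,z)\quad(\tau\ge1),
\]
where the quotient means $\log\tau$ when $\nu=0$. Fix $\sigma\in(\frac12,1)$.
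For $K\ge1$ let $d_t(\xi)=1+\dist(\xi+t,[-K,K])$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{sup}
\|f\|_{L^\infty}\lesssim K^{\frac12}\|d_t(D)f\|.
\end{equation}
Consider an operator
\[
Q=b(z)\lambda(D)+\Op^{r-1},\qquad
|\lambda|+\jb{\xi}|\lambda'|\lesssim\jb{\xi}^r,
\]
where $\lambda$ is scalar and $b\in C_b^\infty$ is a matrix. By (\ref{phys}),
the quantities in the three lines of Theorem \ref{thm-point} have the form
$Qu$, with $r=-\frac12$, $-\frac32$ and $\frac12$ respectively.

\begin{lem}\label{lem-ode}
Let $t_0\ge4K$ and $Tu=Au$. Suppose that
$\|d_t(D)^nu(t)\|_{\sigma,0}\le C_n\delta$ for all $n$ and all $t\ge t_0$.
Then for $t\ge t_0$ and all $z$,
\[
\big|e^{izt}Qu(t)-\lambda(-t)\,b\,(t/t_0)^{-M}e^{izt_0}u(t_0)\big|
\lesssim t^r\,\Gamma(t/t_0,z)\,\delta K^{\frac32}t_0^{\sigma-1}.
\]
\end{lem}

\begin{proof}
Where $|\xi+t|\le t/2$, we have $\jb{\xi}\approx t$,
$m_\sigma\approx t^{-\sigma}$ and
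$|\lambda(\xi)-\lambda(-t)|\lesssim t^{r-1}Kd_t(\xi)$. Elsewhere,
$d_t(\xi)\gtrsim t+|\xi|$. So the hypothesis with $n$ large, Lemma
\ref{lem-op}(a) and (\ref{sup}) give
\begin{equation}\label{freeze}
\|Qu(t)-\lambda(-t)\,b\,u(t)\|_{L^\infty}\lesssim\delta K^{\frac32}t^{r-1+\sigma},
\qquad\|u(t)\|_{L^\infty}\lesssim\delta K^{\frac12}t^\sigma .
\end{equation}
Apply this with $A$ in place of $Q$. The function $\tilde u=e^{izt}u$ then
satisfies
\[
\partial_t\tilde u=-t^{-1}M\tilde u+O(\delta K^{\frac32}t^{\sigma-2})
\]
uniformly in $z$. Since $\Gamma$ is nondecreasing in time and $\sigma<1$,
Duhamel's formula gives
\[
|\tilde u(t)-(t/t_0)^{-M}\tilde u(t_0)|
\lesssim\Gamma(t/t_0,z)\,\delta K^{\frac32}t_0^{\sigma-1}.
\]
Combine this with (\ref{freeze}).
\end{proof}

\subsection{The upper bounds}

Let $\hat u^0$ be supported in $[-K,K]$, and let $u=S(t)u^0$. By Lemma
\ref{lem-loc}, the hypothesis of Lemma \ref{lem-ode} holds for all $t\ge0$
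with $\delta=K^\sigma\|u^0\|$. Taking $t_0=4K$ and using (\ref{freeze}) at
$t_0$, we get
\[
|Qu(t,z)|\lesssim t^r\Gamma(t,z)K^{\frac12+2\sigma}\|u^0\|,\qquad t\ge4K .
\]
For $1\le t\le4K$ we have $\jb{\xi}\lesssim Kd_t(\xi)$. So (\ref{sup}) gives
\[
|Qu(t,z)|\lesssim K^{\frac12+\sigma+\max\{r+\sigma,0\}}\|u^0\|
\lesssim t^rK^{e(r)}\|u^0\|,
\]
where
\[
e(-\tfrac12)=\tfrac12+2\sigma,\qquad e(-\tfrac32)=2+\sigma,\qquad
e(\tfrac12)=1+2\sigma .
\]
Each $e(r)$ is at least $\frac12+2\sigma$. Summing over dyadic pieces of
general data, we obtain
\[
|QS(t)u^0(z)|\lesssim t^r\Gamma(t,z)\|u^0\|_{H^{e(r)+\varepsilon}}
\qquad(t\ge1,\ \varepsilon>0).
\]
As $\sigma\downarrow\frac12$, the three exponents tend to $\frac32$, $\frac52$
and $2$. Summing the squares over $k$ and using (\ref{norms}) proves the
estimates of Theorem \ref{thm-point}.

\subsection{The lower bounds}

Fix $k$ and a bounded interval $I$. Choose $f$ with
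$\hat f\in C_c^\infty(-1,1)$ and $|f|\ge1$ on $I$. For large $t_0$, let $u$ be
the solution with $u(t_0)=e^{-izt_0}(0,f)^{\mathsf T}$. Then
$u(0)\in H^\infty$. By Lemma \ref{lem-loc}, applied from time $t_0$, we can
use Lemma \ref{lem-ode} with $K=1$ and $\delta=t_0^{-\sigma}\|f\|$. With
$\tau=t/t_0$, it gives
\begin{equation}\label{packet}
e^{izt}Qu(t)=\lambda(-t)\,f\,b
\begin{pmatrix}-\nu^{-1}\sinh(\nu\log\tau)\\ \cosh(\nu\log\tau)\end{pmatrix}
+O\big(t_0^{-1}t^r\Gamma(\tau,z)\big),
\end{equation}
with a constant independent of $t_0$. Whether $\nu$ is positive, zero or
imaginary,
\[
\limsup_{\tau\to\infty}\frac{|\nu^{-1}\sinh(\nu\log\tau)|}{\Gamma(\tau,z)}
\ge\frac1{2(1+|\nu|)} .
\]
For $\cosh(\nu\log\tau)+\frac1{2\nu}\sinh(\nu\log\tau)$, which is the
combination that occurs in $\theta$, the corresponding upper limit is at least
half of this bound. Since $\nu$ is bounded, we can fix $t_0$ so large that the
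error in (\ref{packet}) is smaller than these main terms throughout $I$. For
fixed $t_0$ we have $\Gamma(t/t_0,z)\approx\Gamma(t,z)$. In view of
(\ref{phys}), this completes the proof of Theorem \ref{thm-point}.

It remains to prove Theorem \ref{thm-main}(iv). Given $\varepsilon>0$, choose
$I$ on which $\re\nu\ge\mu-\varepsilon$, and on which $\nu$ is either
identically zero or bounded away from zero. On $I$ the vector in
(\ref{packet}) has length $\gtrsim\Gamma(\tau,z)$ for all $\tau\ge1$. Taking
$Q=\jb{D}^{-r}$ and $t_0$ large, we obtain $H^\infty$ data with
$\|S(t)u^0\|_{H^{-r}}\gtrsim t^{\mu-\varepsilon-r}$ for $t\geq t_0$. The same
holds for $S^\sharp$, with any $r'$ in place of $r$. By duality, for large $t$,
\[
\|S(t)\|_{H^{r'}\to H^{-r}}\gtrsim t^{\mu-\varepsilon-\min\{r,r'\}}.
\]
With $r=s-\frac12$ and $r'=s'-\frac12\le r$, this proves (iv).

\section{Two extensions}

\subsection{Unweighted norms for exponential stratification}

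\begin{thm}
Let $\rho_0$ be exponential, and assume (\ref{hyp}) and (S). Then the
estimates of Theorems \ref{thm-main} and \ref{thm-point} for the full Euler
equations also hold for the unweighted unknowns. That is, one may replace
$(\boldsymbol V,\theta,\omega)$ by
$(\boldsymbol v,\,g\rho/\rho_0,\,(-\Delta+\beta\partial_y)\psi)$ on both
sides.
\end{thm}

\begin{proof}
Apply the reduction directly to (\ref{euler}). Now
$\cL=1-(a\partial_z)^2+2\gamma a\partial_z$ with $\gamma$ constant, and its
last term is skew-symmetric on $L^2(dz/a)$. So $\cL$ is still invertible and
(\ref{Linv}) still holds. We only need to check that the modes are the same.

Near $y=\pm\infty$, the Taylor--Goldstein equation reads
$\psi''-\beta\psi'-k^2\psi=o(1)\psi$. By Perron's theorem on asymptotically
constant linear equations, for each nonzero solution
$y^{-1}\log(|\psi|+|\psi'|)$ tends to one of the characteristic roots
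$\frac\beta2\pm(k^2+\frac{\beta^2}4)^{1/2}$. Subtracting $\frac\beta2$ does
not change the sign of either root. Hence $\psi\in L^2$ if and only if
$e^{-\beta y/2}\psi\in L^2$. The condition on positive frequencies is local at
the critical layer, and by Lemma \ref{lem-op} it is preserved by smooth
factors.
\end{proof}

\subsection{A finite channel}

Consider (\ref{sys}) on $\mathbb T\times[0,1]$, with $\Psi=0$ on the walls.
Let the profile be smooth, with $U'>0$ and $N^2\ge0$. As in \cite{EN}, assume
that $U''$, $N^2$, $\beta$ and the data $\omega^0,\theta^0$ vanish for $y$
outside a compact interval $I\subset(0,1)$. Some restriction at the walls is
needed, since Couette flow with constant $B^2>\frac14$ has infinitely many
neutral eigenvalues in a channel (\cite{CZN2}). We do not treat stratification
that reaches the walls.

The functions $\omega$ and $\theta$ stay supported in $I$. We extend them by
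zero and set
$E_s=\|\partial_x^{-1}P_{\neq0}\omega\|_{\cH^{s-1}}+\|\theta\|_{\cH^s}$. Fix
$\chi\in C_c^\infty(0,1)$ equal to $1$ near $I$. A mode is now a nonzero $L^2$
solution of (\ref{TG}) on $(0,1)$ such that $L_k\Psi$ is supported in $I$,
$\Psi$ vanishes at the walls, and $\chi\Psi$ satisfies the condition on
positive frequencies.

\begin{thm}
If there is no mode for any $k\ge1$, then Theorem \ref{thm-main}(i) holds with
$\mu=\frac12$, and the three estimates of Theorem \ref{thm-point} hold for all
$y\in[0,1]$.
\end{thm}

\begin{proof}
Extend $U$ linearly to $\R$, and extend $N^2$ and $\beta$ by zero. Let
$z_0,z_1$ be the positions of the walls in the variable $z$, and let
$\cL e_i=0$ with $e_i(z_j)=\delta_{ij}$. For $w$ supported in $I$, the
solution of the Dirichlet problem is
\begin{equation}\label{dir}
\phi=\cL^{-1}w-\sum_{i=0,1}(\cL^{-1}\chi w)(z_i)\,e_i .
\end{equation}
Only the values of $\phi$ on $I$ enter the evolution equations in
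(\ref{red}). So the channel solution solves these equations on the line, with
$\cL^{-1}$ replaced by $\cL^{-1}+\mathcal K_k$, where
\[
\mathcal K_kw=-\sum_{i=0,1}(\cL^{-1}\chi w)(z_i)\,\chi e_i .
\]
By the maximum principle for $\psi''-\beta\psi'-k^2\psi=0$, both $e_i$ and the
Green function of $\cL$ with pole $z_i$ are $O(e^{-|z-z_i|/C})$ between the
walls. By the equation, so are their derivatives. The support of $\chi$ is at
distance $\gtrsim k$ from the walls in the variable $z$. Hence $\mathcal K_k$
has rank at most two, has a smooth compactly supported kernel, and tends to
zero in $\Op^{-3}$ as $k\to\infty$. Its translates to infinity tend to zero
strongly. The new operators $A_k$ therefore generate an admissible family,
which consists of their translates and of operators with constant
coefficients.

We check Lemma \ref{lem-LAP}(a) for $A_k$ with $\sigma=1$. A null vector
satisfies $(z-c)\theta=0$ and $(z-c)w=\theta$ outside $I$. So the part of
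$(w,\theta)$ outside $I$ is supported at one point. This part vanishes,
because no nonzero distribution supported at a point belongs to $X^{1,-1}$. If
the null vector were nonzero, (\ref{dir}) would then define a mode. Thus
(\ref{res}) holds, and the estimates for $S(t)$ in Sections 4 and 5 apply.

They give the required bounds for $w$, $\theta$ and $\cL^{-1}w$. For any
$r\ge\frac12$, the sum in (\ref{dir}) and its derivative are bounded pointwise
by $C\|u(t)\|_{H^{-r}}\lesssim\jb{t}^{\frac12-r}\|u(0)\|_{H^r}$. Taking
$r=\frac32$ for $V^x$ and $r=\frac52$ for $V^y$ finishes the proof.
\end{proof}

\end{document}
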